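\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\ZZ{\mathbb Z}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\SS{\mathcal S}
\def\T{\mathcal T}
\def\U{\mathcal U}

\def\M{\operatorname{M}}
\def\B{\operatorname{B}}
\def\Z{\operatorname{Z}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Grass{\operatorname{Grass}}
\def\ind{\operatorname{ind}}
\def\sll{\mathfrak{sl}}

\def\tensor{\otimes}
\def\isom{\simeq}
\newcommand{\noi}{\noindent}

\begin{document}

\title[rationality of moduli spaces of tensors]
{on the rationality of the moduli spaces of tensors with at least four factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
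We consider tensors of format $n_1 \times \cdots \times n_k$, $k \ge 4$, up to a change
of basis in each factor, the format being minimal under castling.
We prove that their moduli space is rational whenever the $n_i$ are pairwise coprime.
For a set of formats of density one we show that the moduli space is birational to the product
of a large affine space and a variety that depends only on the common divisors of the $n_i$.
It follows that, outside a set of formats of density zero, the moduli space is rational
as soon as it is stably rational.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 1

\section{Introduction}

\noi
Let $V_1, \ldots, V_k$ be vector spaces of dimensions $n_1, \ldots, n_k$ over a field
of characteristic zero. The subject of this paper is the birational type of the moduli space
\[
\M(n) = \P(V_1 \tensor \cdots \tensor V_k)/(\PGL(V_1) \times \cdots \times \PGL(V_k))
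\]
of tensors of format $n = (n_1, \ldots, n_k)$. Over $\C$ it parametrises the generic entanglement
classes of a quantum system with $k$ parts; its dimension is computed in \cite{bryan}.
Whether $\M(n)$ is rational is an instance of the rationality problem of invariant theory,
surveyed in \cite{boehning}. The question was raised recently in section 3 of \cite{bielawski}.

By means of the castling transformations of \cite{sato-kimura}, either $\M(n)$ is seen to be a point,
or the format can be replaced by a \emph{reduced} one, meaning that
\[
2 \le n_1 \le \cdots \le n_k \qquad \text{and} \qquad 2 n_k \le n_1 \cdots n_{k-1}.
\]
Over $\C$, rationality is known for the formats $(3,3,3)$ and $(2,2,2,2)$, whose rings of invariants are
polynomial \cite{vinberg}, and for the formats $(2,m,m)$, which lead to binary forms
\cite{bogomolov-katsylo}. If only two of the $k$ groups are allowed to act, the quotient is a moduli
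space of Kronecker modules, and its birational type was found by Schofield \cite{schofield}.
When all the groups act and the $n_i$ are pairwise coprime, standard arguments show that $\M(n)$
is stably rational. We know of no earlier proof of rationality for an infinite family of
reduced formats with $k \ge 4$.

Our first result is that \emph{$\M(n)$ is rational for every reduced format with $k \ge 4$
and pairwise coprime entries}. For each $k$ these formats have positive density.

To state the second result we define the \emph{core} of $n$ to be the sequence $d = (d_1, \ldots, d_k)$,
where
\[
d_i = \gcd(n_i, N/n_i), \qquad N = n_1 \cdots n_k.
\]
Choose vector spaces $E_i$ of dimensions $d_i$ and put
\[
X(d) = \P(E_1 \tensor \cdots \tensor E_k) \times \prod_{i=1}^k \sll(E_i)^{\oplus 2}, \qquad
\B(d) = X(d) \Big/ \prod_{i=1}^k \PGL(E_i).
\]
We shall prove that, \emph{for every reduced format with $k \ge 4$ and $n_1 n_2 \ge 40\, d_1 d_2$,
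the space $\M(n)$ is birational to $\B(d) \times \A^r$, where $r \ge 3N/40$}.
For each $k \ge 4$ this applies to a set of formats of density one.
We deduce that the formats for which $\M(n)$ is stably rational but not rational, if there are any,
have density zero.

Let $\Z(h)$ be the space of pairs of $h \times h$ matrices modulo simultaneous conjugation.
Over $\C$ it is rational for $h \le 4$ by \cite{procesi}, \cite{formanek3}, \cite{formanek4},
and stably rational for $h = 5, 7$ by \cite{bessenrodt}. Its stable rationality for arbitrary $h$ is a
long-standing problem. The third row of the table below shows that the rationality problem for tensors
contains that problem, which accounts for the presence of conditions on common divisors.
In the table the format is reduced, $k \ge 4$, and $c$ is an absolute constant.

\begin{table}[!hpt]
\begin{center}
{\small
\renewcommand{\arraystretch}{1.3}
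\begin{tabular}{|c|c|c|}
\hline \hline
conditions on the format & birational type of $\M(n)$ & proof \\
\hline
the $n_i$ are pairwise coprime & rational & \ref{6.2} \\
\hline
$n_1 n_2 \ge 40\, d_1 d_2$ & $\B(d) \times \A^r$ & \ref{6.3} \\
\hline
\begin{tabular}{c}
one pair of entries has g.c.d. $h$, \\
all other pairs are coprime, $n_1 n_2 \ge 40\, h^2$
\end{tabular}
& $\Z(h) \times \A^s$ & \ref{6.5}(i) \\
\hline
\begin{tabular}{c}
no prime divides three entries, \\
the g.c.d. of any two divides $420$, $n_1 n_2 \ge c$
\end{tabular}
& rational over $\C$ & \ref{6.5}(ii) \\
\hline \hline
\end{tabular}
}
\end{center}
\end{table}

We view a tensor as a matrix of size $w \times \rho$, where $w = n_1 n_2$ and $\rho = n_3 \cdots n_k$,
and we map it to its image, which is a point of a Grassmannian. Such a fibration was used by Ma \cite{ma}
for representations of $\SL_2 \times \SL_2$. The main step is proposition \ref{4.1}: for suitable
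multiples $j$ of $\gcd(w, \rho)$, the space $\M(n)$ is birational to the product of $\A^{(w-j)(\rho-j)}$
and the moduli space of those tensors whose matrix has rank $j$.
In section 5 we bound the number of variables that must be added to the latter space in order to obtain
the product of $\B(d)$ and an affine space. In section 6 we check that enough variables are available.
We keep track of the scalars by means of weights of equivariant bundles,
following \cite{king-schofield} and \cite{hoffmann}.
The method does not apply to reduced formats with three factors, nor to formats in which $w$ divides $\rho$,
such as $(m, \ldots, m)$. We leave these cases open.

\medskip

\noi
{\sc Notations.} Varieties are geometrically integral.
$X \sim Y$ means that $X$ and $Y$ are birational over the ground field.
If a connected group $G$ acts on $X$, then $X/G$ is any variety whose function field is the field
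of invariant rational functions on $X$. The action is generically free if the stabiliser of a general
geometric point is trivial. $\P(E)$ and $\Grass(j,E)$ parametrise subspaces of $E$;
$\A^*$ stands for an affine space whose dimension we do not need to specify.
We write $V = V_1 \tensor \cdots \tensor V_k$ and $G = \prod \PGL(V_i)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 2

\section{The weight of an equivariant bundle}

\noi
The material in this section is standard. Let $X$ be a variety with a generically free action of $G$.
We allow ourselves to replace $X$ by a dense invariant open subset.
A \emph{bundle of weight} $\chi \in \ZZ^k$ on $X$ is a vector bundle, linearised for $\prod \GL(V_i)$,
on which the central element $(t_1, \ldots, t_k)$ acts by multiplication with $\prod t_i^{\chi_i}$.
The trivial bundle with fibre $V_i$ has weight $e_i$, the $i$-th basis vector.
Weights add under tensor product, so every weight occurs.
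We denote by $\ind_X(\chi)$ the least positive rank of a bundle of weight $\chi$.

\begin{prop}
\label{2.1}
Let $\E$ be a bundle of weight $\chi$ and rank $r$ on $X$.
\begin{enumerate}
\item[(i)] If $\chi = 0$, then the total space of $\E$ satisfies $\E/G \sim X/G \times \A^r$.
\item[(ii)] Every bundle $\E'$ of weight $\chi$ and rank at most $r$ is an equivariant direct summand
of $\E$ over a dense invariant open subset. In particular, bundles of equal weight and rank are
generically isomorphic, and $\ind_X(\chi)$ divides $r$.
\item[(iii)] If $j \le r$ is a multiple of $\ind_X(\chi)$, then
$\Grass(j,\E)/G \sim X/G \times \A^{j(r-j)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is the no-name lemma. After shrinking, $X \to X/G$ is a principal $G$-bundle.
A bundle of weight zero is $G$-linearised, so it descends to $X/G$. After shrinking again it has a basis
of invariant sections.

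The bundles $\Hom(\E', \E)$ and $\Hom(\E, \E')$ have weight zero, so they have such bases.
Let $\alpha$ and $\beta$ be general linear combinations of the respective basis elements.
The ground field being infinite, $\beta \alpha$ is invertible on a dense invariant open subset.
There we have $\E \isom \E' \oplus \operatorname{Ker}(\beta)$.
Splitting off a bundle of rank $\ind_X(\chi)$ as many times as possible, we see that $\ind_X(\chi)$ divides $r$.
This proves (ii).

In the situation of (iii) we can therefore write $\E \isom \E' \oplus \E''$ with $\E'$ of rank $j$.
The bundle $\Hom(\E', \E'')$ has weight zero and is an invariant open subset of $\Grass(j,\E)$.
We conclude by (i).
\end{proof}

\noi
In particular, $\P(\E)/G \sim X/G \times \A^{r-1}$ if $X$ carries a line bundle of weight $\chi$.

We shall also use the following remark. Let $E$ be a vector space and let $\F$ be a bundle on $X$
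of some weight and of rank $\dim E$. The group $\PGL(E)$ acts simply transitively on the open set of
isomorphisms in each fibre of $\P(\Hom(E,\F))$. Let $Y \to X$ be built from $E$ and from bundles on $X$
by natural operations, in such a way that the scalars of $\GL(E)$ act trivially on $Y$. Then
\[
\bigl( Y \times_X \P(\Hom(E,\F)) \bigr)/\PGL(E)
\]
is equivariantly birational to the variety built by the same operations with $\F$ in place of $E$.
We refer to this as \emph{substituting} $\F$ for $E$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 3

\section{The generic stabilisers}

\noi
We first recall castling \cite{sato-kimura}. Assume that $n_i < N/n_i$. A general tensor is an injective map
$V_i^* \to \bigotimes_{l \neq i} V_l$. Thus $\PGL(V_i)$ acts generically freely on $\P(V)$ with quotient
\[
\Grass \Bigl( n_i, \bigotimes_{l \neq i} V_l \Bigr) \isom
\Grass \Bigl( N/n_i - n_i, \bigotimes_{l \neq i} V_l^* \Bigr).
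\]
Replacing $n_i$ by $N/n_i - n_i$ therefore changes neither the birational type of the moduli space
nor the generic stabiliser. We call a format \emph{free} if $G$ acts generically freely on $\P(V)$.
The next statement is part of the classification of generic stabilisers due to \`Elashvili \cite{elashvili}
and A.~M.~Popov \cite{popov}; see also \cite{cernele}.

\begin{prop}
\label{3.1}
A reduced format with $k \ge 3$, all of whose entries are at least $3$, is free, unless it is $(3,3,3)$.
\end{prop}

\noi
From here until the end of the proof of \ref{5.1} we fix a reduced format satisfying the conditions
\[
\tag{$*$}
k \ge 4, \qquad n_1 n_2 \ge 6, \qquad n_1 < n_3, \qquad n_{k-1} \ge 4.
\]
We put $a = n_{k-1}$, $b = n_k$ and
\[
W = V_1 \tensor V_2, \qquad Q = V_3 \tensor \cdots \tensor V_{k-1}, \qquad R = Q \tensor V_k.
\]
The dimensions of these spaces are denoted by $w$, $q$, $\rho$. Thus $V = W \tensor R$,
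$w < \rho$, $q \ge a$ and $2b \le wq$. We write $G = H \times G'$, where
$H = \PGL(V_1) \times \PGL(V_2)$ and $G' = \prod_{i \ge 3} \PGL(V_i)$.

\begin{prop}
\label{3.2}
Let $u$ be an integer such that $w/2 + 1 \le u \le w$. Then
\begin{enumerate}
\item[(i)] $G'$ acts generically freely on $\Grass(u,R)$;
\item[(ii)] $H$ acts generically freely on $\P(W^{\oplus u})$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $u < \rho$, part (i) says that the format $(u, n_3, \ldots, n_{k-1}, b)$ is free.
We have $uq - b \ge uq - wq/2 \ge q \ge a$, hence $b' = \min(b, uq-b)$ is at least $a$.
By castling it is enough to show that
\[
(u, n_3, \ldots, n_{k-1}, b')
\]
is free. All entries of this format are at least $3$, one of them is $a \ge 4$, and $2b' \le uq$.
The largest entry is $u$ or $b'$. If $2u \le qb'$, then the format is reduced, up to the order of its entries,
and \ref{3.1} applies. This is always the case when $k \ge 5$, because then $qb' \ge n_3 a^2 \ge 2w$.

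It remains to examine the case when $k = 4$ and $2u > ab'$. From $n_1 < n_3 = a$ we get $u \le w \le a(a-1)$, hence
\[
u' = ab' - u \ge a(b' - a + 1) \ge b'.
\]
Castling leads to the format $(a, b', u')$, in which $4 \le a \le b' \le u'$ and $2u' < ab'$.
It is free by \ref{3.1}.

\medskip

\noi
For (ii) we view an element of $W^{\oplus u}$ as a Kronecker module, i.e. as a sequence of
$u$ linear maps $\varphi_l \colon V_1^* \to V_2$. An element of $H$ that fixes the corresponding point of
$\P(W^{\oplus u})$ lifts to an automorphism of the module. Having only scalar endomorphisms is an open
condition, so it suffices to exhibit one module with this property.
Put $m = \lceil n_2/n_1 \rceil$ and note that $m + 2 \le n_2 + 1 \le u$.
Choose injective maps $\varphi_1, \ldots, \varphi_m$ whose images span $V_2$.
Put $\varphi_{m+1} = \varphi_1 x$ and $\varphi_{m+2} = \varphi_1 y$, where $x$ and $y$ generate the algebra
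$\End(V_1^*)$, and let the remaining maps be zero.
If $g_2 \varphi_l = \varphi_l g_1$ for all $l$, then $g_1$ commutes with $x$ and $y$, so it is a scalar.
On the image of each $\varphi_l$, hence on all of $V_2$, the map $g_2$ is the same scalar.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 4

\section{The locus of matrices of rank $j$}

\noi
Put $\delta = \gcd(w, \rho)$. We call an integer $j$ \emph{admissible} if it is a multiple of $\delta$
and if $w/2 + 1 \le j < w$. Let $S_j \subset \P(V)$ be the locally closed subvariety of tensors
for which the associated map $W^* \to R$ has rank $j$.
It is an open subset of the projective bundle $\P(W \tensor \SS)$ over $\Grass(j,R)$, where $\SS$
is the tautological subbundle.

For admissible $j$ the action of $G$ on $S_j$ is generically free. Indeed, assume that $(h,g') \in H \times G'$
fixes a general point. Then $g' = 1$ by \ref{3.2}(i). Thus $h$ fixes a general point of the fibre
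$\P(W^{\oplus j})$, and $h = 1$ by \ref{3.2}(ii).

\begin{prop}
\label{4.1}
If $j$ is admissible, then $\M(n) \sim S_j/G \times \A^{(w-j)(\rho-j)}$.
\end{prop}

\begin{proof}
Let $X = \Grass(w,R)$ and let $\U$ be its tautological subbundle.
By \ref{3.2}(i) the group $G'$ acts generically freely on $X$.
Both $\U$ and the trivial bundle with fibre $R$ have weight $\varepsilon = e_3 + \cdots + e_k$,
so $\ind_X(\varepsilon)$ divides $\delta$. By \ref{2.1}(ii), after shrinking $X$, there is an equivariant decomposition
\[
\U \isom \U' \oplus \U''
\]
into bundles of ranks $j$ and $w-j$. Put $X' = \P(W \tensor \U')$. The action of $G$ on $X'$ is generically free,
by the argument given above for $S_j$.

A general map $W^* \to R$ is injective, so $\P(V)$ is equivariantly birational to $\P(W \tensor \U)$.
The complement of $\P(W \tensor \U'')$ in $\P(W \tensor \U)$ is the total space of the vector bundle
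$\Hom(\O(-1), W \tensor \U'')$ over $X'$. This bundle has weight zero and rank $w(w-j)$.
From \ref{2.1}(i) we get
\[
\tag{1}
\M(n) \sim X'/G \times \A^{w(w-j)}.
\]

Let $F = \Grass(j, \U)$ be the variety of flags $S \subset U \subset R$ with $U \in X$ and $\dim S = j$.
We denote again by $\SS$ the tautological bundle of rank $j$ on $F$, and we put $X'' = \P(W \tensor \SS)$,
a projective bundle over $F$. We shall compute $X''/G$ in two ways.

The action of $G'$ on $F$ is generically free. The bundle $\SS$ and the pull-back of $\U'$ to $F$
have the same weight and the same rank, so they are generically isomorphic by \ref{2.1}(ii).
Hence $X''$ is $G$-equivariantly birational to $X' \times_X F$, which is the Grassmann bundle
$\Grass(j, \U)$ over $X'$. From \ref{2.1}(iii) we get
\[
\tag{2}
X''/G \sim X'/G \times \A^{j(w-j)}.
\]

On the other hand, a general point of $X''$ consists of a point of $S_j$, its image $S \subset R$,
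and a subspace $U \subset R$ of dimension $w$ containing $S$. Thus $X''$ is equivariantly birational
to the Grassmann bundle $\Grass(w-j, R/\SS)$ over $S_j$. On $S_j$ the bundles $R$ and
$W^* \tensor \O(-1)$ have weight $\varepsilon$ and ranks $\rho$ and $w$.
It follows that $\ind_{S_j}(\varepsilon)$ divides $\delta$, hence it divides $w-j$. From \ref{2.1}(iii) we get
\[
\tag{3}
X''/G \sim S_j/G \times \A^{(w-j)(\rho-w)}.
\]

Since $w(w-j) = j(w-j) + (w-j)^2$, relations (1) and (2) show that $\M(n)$ is birational to
$X''/G \times \A^{(w-j)^2}$. The proposition now follows from (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 5

\section{The variety attached to the core}

\noi
The varieties $X(d)$ and $\B(d)$ of the introduction make sense for any sequence $d$ of positive integers.
They do not change if entries equal to $1$ are omitted.
The group $G(d) = \prod \PGL(E_i)$ acts generically freely on $X(d)$, because two general traceless
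endomorphisms generate the algebra $\End(E_i)$. We denote the weight of $E_i$ by $f_i$.
The line bundle $\O(-1)$ on $X(d)$ has weight $f_1 + \cdots + f_k$.

\begin{prop}
\label{5.1}
Let $d$ be the core of $n$, let $j$ be admissible, and put
\[
\ell = \dim X(d) + \sum_{i=1}^{k-1} (n_i^2 - 1).
\]
Then $S_j/G \times \A^{\ell} \sim \B(d) \times \A^*$.
\end{prop}

\begin{proof}
Write $n_i = m_i d_i$. The group $\Gamma = G \times G(d)$ acts generically freely on
\[
Y = S_j \times X(d) \times \prod_{i=1}^{k-1} \P(\Hom(E_i^{\oplus m_i}, V_i)).
\]
We claim that
\[
\tag{4}
Y/\Gamma \sim \B(d) \times \A^*.
\]
Taking the quotient of $Y$ by $\prod_{i < k} \PGL(V_i)$ removes the last $k-1$ factors and identifies
$V_i$ with $E_i^{\oplus m_i}$ for $i < k$. Under this identification $W$ has weight $f_1 + f_2$
and $Q$ has weight $f_3 + \cdots + f_{k-1}$.
Let $\T$ be the tautological subbundle on $\Grass(j,W)$. Sending a tensor to the image of the map
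$R^* \to W$, we realise $S_j$ as an open subset of $\P(\T \tensor Q \tensor V_k)$.
Since $b \le wq/2 < jq$, its quotient by $\PGL(V_k)$ is the Grassmann bundle
$\Grass(b, \T \tensor Q)$ over $\Grass(j,W)$.
Thus $Y/G$ is $G(d)$-equivariantly birational to a tower of two Grassmann bundles over $X(d)$.

On $X(d)$ the bundles $E_1 \tensor E_2$ and $E_3^* \tensor \cdots \tensor E_k^* \tensor \O(-1)$
have the same weight as $W$. Their ranks divide $w$, respectively $\rho$, so the index of this weight divides
$\delta$, hence it divides $j$.
The bundle $E_k^* \tensor \O(-1)$ has the same weight as $\T \tensor Q$, and its rank divides $b$.
Two applications of \ref{2.1}(iii) prove (4).

\medskip

\noi
On $S_j$ the bundles $V_i$ and $\O(-1) \tensor \bigotimes_{l \neq i} V_l^*$ have weight $e_i$
and ranks $n_i$ and $N/n_i$. Hence there is a bundle $\F_i$ on $S_j$ of weight $e_i$ and rank $d_i$.
Let $Y_1$ be the fibre product over $Y$ of the projective bundles $\P(\Hom(E_i, \F_i))$, $1 \le i \le k$.
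The tautological line bundles of the factors of $Y$ have weights
\[
e_1 + \cdots + e_k, \qquad f_1 + \cdots + f_k, \qquad e_i - f_i \quad (i < k).
\]
Therefore $Y$ carries a line bundle of weight $e_i - f_i$ for every $i$, including $i = k$.
From \ref{2.1}(iii) and (4) we get
\[
Y_1/\Gamma \sim Y/\Gamma \times \A^* \sim \B(d) \times \A^*.
\]

Taking the quotient of $Y_1$ by $G(d)$ amounts to substituting $\F_i$ for $E_i$.
The result is the fibre product over $S_j$ of
\[
\P(\F_1 \tensor \cdots \tensor \F_k), \qquad
\bigoplus_{i=1}^k \sll(\F_i)^{\oplus 2}, \qquad
\P(\Hom(\F_i^{\oplus m_i}, V_i)) \quad (i < k).
\]
Its fibres have dimension $\ell$. The first vector bundle occurring here has the same weight as $\O(-1)$,
and the others have weight zero. Applying \ref{2.1} once more, we obtain
$Y_1/\Gamma \sim S_j/G \times \A^{\ell}$.
\end{proof}

\noi
The stable birational type of $\B(d)$ can be studied one prime at a time.
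For the spaces $\Z(h)$ this is a theorem of Katsylo \cite{katsylo} and Schofield \cite{schofield-composite}.

\begin{prop}
\label{5.2}
Assume that $d_i = d_i' d_i''$ for all $i$, and that $D' = \prod d_i'$ and $D'' = \prod d_i''$ are coprime.
Then $\B(d)$ is stably birational to $\B(d') \times \B(d'')$.
\end{prop}

\begin{proof}
Choose positive integers $t'$, $t''$ such that $t' - 1$ and $t''$ are divisible by $D'$,
while $t'$ and $t'' - 1$ are divisible by $D''$.
We claim that $\ind_{X(d)}(t' f_i)$ divides $d_i'$.
Let $p$ be a prime and let $\nu \ge 1$ be the largest power of $p$ dividing $d_i$.
The rank of $\Lambda^{\nu} E_i$ is prime to $p$.
If $p$ does not divide $d_i'$, then $\nu$ divides $t'$, and
$(\Lambda^{\nu} E_i)^{\tensor t'/\nu}$ has weight $t' f_i$ and rank prime to $p$.
If $p$ divides $d_i'$, then $\nu$ divides $d_i'$ and $t'-1$. In this case
$E_i \tensor (\Lambda^{\nu} E_i)^{\tensor (t'-1)/\nu}$ has weight $t' f_i$,
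and the largest power of $p$ dividing its rank is $\nu$. This proves the claim.
Thus $X(d)$ carries bundles $\F_i'$ of weight $t' f_i$ and rank $d_i'$.
Likewise, it carries bundles $\F_i''$ of weight $t'' f_i$ and rank $d_i''$.

Let $E_i'$, $E_i''$ be the spaces used to define $X(d')$, $X(d'')$ and let $f_i'$, $f_i''$ be their weights.
Consider the action of $\Gamma = G(d) \times G(d') \times G(d'')$ on
\[
Y = X(d) \times X(d') \times X(d'') \times \prod_{i=1}^k \P(\Hom(E_i' \tensor E_i'', E_i)).
\]
Taking the quotient by $G(d)$ identifies $E_i$ with $E_i' \tensor E_i''$.
The factor $X(d)$ then becomes, over $X(d') \times X(d'')$, the product of a vector bundle of weight zero
and the projectivisation of a bundle of weight $\sum (f_i' + f_i'')$.
The latter is the weight of a line bundle, hence $Y/\Gamma \sim \B(d') \times \B(d'') \times \A^*$.

On $Y$ there are line bundles of weights $f_i - f_i' - f_i''$, $d_i' f_i'$ and $d_i'' f_i''$.
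The weights $t' f_i - f_i'$ and $t'' f_i - f_i''$ are integral combinations of these.
Let $Y_1$ be the fibre product over $Y$ of all the bundles $\P(\Hom(E_i', \F_i'))$ and $\P(\Hom(E_i'', \F_i''))$.
By \ref{2.1}(iii) we have $Y_1/\Gamma \sim Y/\Gamma \times \A^*$.
Taking the quotient of $Y_1$ by $G(d') \times G(d'')$ amounts to substituting $\F_i'$ for $E_i'$
and $\F_i''$ for $E_i''$. We obtain a fibre product over $X(d)$ of vector bundles of weight zero and of
projectivisations of bundles of weights
\[
t' \sum f_i, \qquad t'' \sum f_i, \qquad (1 - t' - t'') f_i.
\]
These are the weights of powers of $\O(-1)$ and of $\det E_i$, because $d_i$ divides $1 - t' - t''$.
We conclude that $Y_1/\Gamma \sim \B(d) \times \A^*$.
\end{proof}

\begin{prop}
\label{5.3}
For $h \ge 2$ we have $\B(h,h) \sim \Z(h) \times \A^*$.
\end{prop}

\begin{proof}
The group $\PGL(E_2)$ acts simply transitively on the open set of isomorphisms $E_1^* \to E_2$
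in $\P(E_1 \tensor E_2)$. Thus $\B(h,h) \sim \sll_h^{\oplus 4}/\PGL_h$.
By \ref{2.1}(i) this is birational to $(\sll_h^{\oplus 2}/\PGL_h) \times \A^{2h^2-2}$,
whereas $\Z(h) \sim (\sll_h^{\oplus 2}/\PGL_h) \times \A^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% section 6

\section{The birational type of the moduli space}

\begin{prop}
\label{6.1}
Let $n$ be a reduced format satisfying $(*)$, with core $d$. Assume that there is an admissible $j$ such that
$(w-j)(\rho-j) \ge \ell$, where $\ell$ is as in \ref{5.1}. Then $\M(n) \sim \B(d) \times \A^*$.
\end{prop}

\begin{proof}
By \ref{4.1} we have $\M(n) \sim S_j/G \times \A^{\ell} \times \A^*$. Now apply \ref{5.1}.
\end{proof}

\begin{prop}
\label{6.2}
Let $n$ be a reduced format with $k \ge 4$ whose entries are pairwise coprime. Then $\M(n)$ is rational.
\end{prop}

\begin{proof}
The entries are strictly increasing, $w \ge 6$ and $n_3 \ge 5$, so $(*)$ holds.
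The core is $(1, \ldots, 1)$, the varieties $X(d)$ and $\B(d)$ are points, and $\delta = 1$. We have
\[
\ell = \sum_{i=1}^{k-1} (n_i^2 - 1) < (k-1) a^2, \qquad \rho \ge 5^{k-4} a(a+1).
\]
Take $j = \lceil w/2 \rceil + 1$. Then $w - j = \lfloor w/2 \rfloor - 1 \ge 2$, so $j$ is admissible.
Moreover, $\rho \ge (n_1+2)(n_2+2) \ge w + 3 \ge 2j$. Writing $\lambda = (w-j)(\rho-j)$, we get
\[
\lambda \ge (w-j) \rho/2 \ge \rho.
\]
By \ref{6.1} it is enough to show that $\lambda \ge \ell$.

If $k \ge 5$, this follows from the inequality $5^{k-4} \ge k-1$. Assume that $k = 4$.
If $w \ge 14$, then $w - j \ge 6$, hence $\lambda \ge 3\rho > 3a^2 > \ell$.
If $w < 14$, then $(n_1, n_2)$ is one of the pairs $(2,5)$, $(3,4)$, $(2,3)$.
For the first two pairs we have $w - j \ge 4$, hence
\[
\lambda \ge 2a(a+1) \ge a^2 + 35 > a^2 + 26 \ge \ell.
\]
For the third pair we have $j = 4$, hence
\[
\lambda = 2(\rho - 4) \ge a^2 + 27 > a^2 + 10 = \ell. \qedhere
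\]
\end{proof}

\begin{prop}
\label{6.3}
Let $n$ be a reduced format with $k \ge 4$ and core $d$. Assume that $n_1 n_2 \ge 40\, d_1 d_2$.
Then $\M(n) \sim \B(d) \times \A^r$, where $r \ge 3N/40$.
\end{prop}

\begin{proof}
We have $a^2 \ge w \ge 40$. If $n_1$ were equal to $n_3$, then we would have $d_1 = n_1$ and $d_2 = n_2$,
contrary to the hypothesis. Thus $(*)$ holds.

The number $\delta$ divides $\gcd(n_1, \rho) \gcd(n_2, \rho)$, which divides $d_1 d_2$, so $\delta \le w/40$.
Let $j$ be the least multiple of $\delta$ such that $j \ge w/2 + 1$. Then
\[
j < \frac{w}{2} + 1 + \delta \le \frac{11}{20}\, w.
\]
Thus $j$ is admissible. As $w < \rho$ and $w \rho = N$, we get
\[
(w-j)(\rho-j) \ge \frac{81}{400}\, N > \frac{N}{5}.
\]

Next we estimate $\ell$. Put $D = d_1 \cdots d_k$ and note that $D \le d_1 d_2 \rho \le N/40$.
We claim that $d_i^2 \le D$ for all $i$. Fix a prime $p$ and let $v_i$ be its exponent in $n_i$.
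Its exponent in $d_i$ is the minimum of $v_i$ and $\sum_{l \neq i} v_l$.
If no $v_i$ exceeds the sum of the others, then $p$ has the same exponents in the core as in the format.
If one of them does, then it is replaced by the sum of the others, and the others are unchanged.
In both cases no exponent in the core exceeds the sum of the remaining ones, which proves the claim.
For $D > 1$ the convexity of the exponential function now gives
\[
\sum_{i=1}^k (d_i^2 - 1) \le \sum_{i=1}^k (D-1) \frac{\log d_i^2}{\log D} = 2(D-1).
\]
Hence $\dim X(d) \le 5(D-1) < N/8$, and this is also true for $D = 1$.
Since $\rho \ge 2^{k-4} a^2$, we have
\[
\sum_{i=1}^{k-1} (n_i^2 - 1) < (k-1) a^2 \le 3\rho \le \frac{3N}{40}.
\]
Adding up, we get $\ell < N/5$, so \ref{6.1} applies.
Finally, $\dim \M(n) > N/5$ by \ref{4.1} and $\dim \B(d) < N/8$, hence $r \ge 3N/40$.
\end{proof}

\noi
For fixed $k$ we measure the density of a set of formats by the limit, as $x \to \infty$, of the proportion
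of sequences in $\{ 1, \ldots, x \}^k$ that belong to the set after being put in increasing order.

\begin{prop}
\label{6.4}
Fix $k \ge 4$.
\begin{enumerate}
\item[(i)] For every $d$ there is a constant $c(d)$ with the following property.
If $n$ is a reduced format with core $d$ and $n_1 n_2 \ge c(d)$, then the conditions
``$\M(n)$ is rational'', ``$\M(n)$ is stably rational'' and ``$\B(d)$ is stably rational'' are equivalent.
\item[(ii)] The formats satisfying the hypotheses of \ref{6.3} have density one.
The formats for which $\M(n)$ is stably rational but not rational have density zero.
\end{enumerate}
\end{prop}

\begin{proof}
Take $c(d) \ge 40\, d_1 d_2$. By \ref{6.3}, $\M(n)$ is stably birational to $\B(d)$.
If $\B(d) \times \A^s$ is rational for some $s$, take in addition $c(d) \ge 40 s/3$.
Then $r \ge s$ in \ref{6.3}, so $\M(n)$ is rational. This proves (i).

Let $C$ be a positive integer. The proportion of sequences in $\{ 1, \ldots, x \}^k$ having two entries
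whose greatest common divisor exceeds $C$ is at most
\[
\binom{k}{2} \sum_{g > C} \frac{1}{g^2} \le \binom{k}{2} \frac{1}{C}.
\]
For the other sequences we have $d_i \le C^{k-1}$, so only finitely many cores occur.
The proportion of sequences having an entry smaller than $\sqrt{x}$ tends to zero.
For large $x$, all the remaining sequences give reduced formats, because $x^{3/2} \ge 2x$,
and they satisfy $n_1 n_2 \ge x \ge c(d)$. As $C$ is arbitrary, (ii) follows from (i).
\end{proof}

\begin{prop}
\label{6.5}
Let $n$ be a reduced format with $k \ge 4$.
\begin{enumerate}
\item[(i)] Assume that one pair of entries has greatest common divisor $h \ge 2$, that all other pairs are coprime,
and that $n_1 n_2 \ge 40\, h^2$. Then $\M(n) \sim \Z(h) \times \A^*$.
In particular, $\M(n)$ is rational over $\C$ if $h \le 4$.
\item[(ii)] There is a constant $c$, independent of $n$ and $k$, with the following property.
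If no prime divides three entries, if the greatest common divisor of any two entries divides $420$,
and if $n_1 n_2 \ge c$, then $\M(n)$ is rational over $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i) two entries of the core are equal to $h$ and the others are equal to $1$.
The statement follows from \ref{6.3} and \ref{5.3}.

In case (ii) the only primes that can divide the entries of the core are $2$, $3$, $5$, $7$.
For each prime $p$ that does occur, the $p$-primary part of the core has two entries equal to some
$h \in \{ 2, 3, 4, 5, 7 \}$, the others being equal to $1$.
By \ref{5.2} and \ref{5.3}, $\B(d)$ is stably birational to a product of spaces $\Z(h)$ for such values of $h$.
These are stably rational over $\C$ by \cite{procesi}, \cite{formanek3}, \cite{formanek4} and \cite{bessenrodt}.
The product of the $d_i$ divides $420^2$, so only finitely many varieties $\B(d)$ occur as $n$ and $k$ vary.
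Choose $s$ such that $\B(d) \times \A^s$ is rational for all of them.
By \ref{6.3} we may take $c = 40 \max(420^2, s)$.
\end{proof}

\end{document}
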